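\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\T}{\mathbb{T}^n}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\br}{\bar\rho}
\newcommand{\bv}{\bar v}
\newcommand{\tU}{\widetilde U}

\numberwithin{equation}{section}
\allowdisplaybreaks

\title[High friction limit for Korteweg models with vacuum]{High friction limit for Euler--Korteweg and Navier--Stokes--Korteweg models with vacuum: sharp rates via relative entropy}
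\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the high friction limit of finite energy weak solutions to the Euler--Korteweg and Navier--Stokes--Korteweg systems, with pressure $\rho^\gamma$, capillarity proportional to $\rho^s$, friction $1/\epsilon$ and viscosity $\nu$. Cianfarani Carnevale and Lattanzio proved that the relative entropy is $O(\epsilon^4+\nu\epsilon)$ if the limit density is bounded away from zero, $\gamma\geq s+2$, and the data are well prepared. We prove convergence for limit solutions with vacuum and a regular moving contact line, with no assumed relation between $\gamma>1$ and $s\geq-1$, and for any initial velocity of finite kinetic energy. We also determine the size of the viscous error. Without vacuum it is $\nu^2\epsilon^2$. With a contact line and viscosity coefficients of order $\rho^b$, it is $\nu^2\epsilon^2$ for $b>(s+3)/4$, it gains a logarithm at $b=(s+3)/4$, and it is $(\nu\epsilon)^{(3s+5)/(2(s+2-b))}$ for $1/3\leq b<(s+3)/4$. These rates are matched by lower bounds.
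\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is concerned with the limit of large friction for the Euler--Korteweg and Navier--Stokes--Korteweg systems
\begin{equation}\label{ek}
\left\{\begin{aligned}
&\partial_t\rho+\dive(\rho u)=0,\\
&\partial_t(\rho u)+\dive(\rho u\otimes u)+\nabla p(\rho)=\nu\dive\cT(\rho,Du)
+\rho\nabla\Big(k(\rho)\Delta\rho+\frac12k'(\rho)|\nabla\rho|^2\Big)-\frac1\epsilon\rho u
\end{aligned}\right.
\end{equation}
on $\T=\mathbb R^n/\mathbb Z^n$, $n\geq1$. Here $\rho$ is the density, $u$ the velocity, $Du$ its symmetric gradient, $0<\epsilon\leq1$ and $\nu\geq0$. The viscous stress is
\begin{equation}\label{lame}
\cT(\rho,B)=2\mu_L(\rho)B+\lambda_L(\rho)(\tr B)\mathbb I,\qquad \mu_L\geq0,\quad 2\mu_L+n\lambda_L\geq0,
\end{equation}
with $\mu_L,\lambda_L\in C([0,\infty))\cap C^1((0,\infty))$. The pressure, the internal energy and the capillarity are
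\begin{equation}\label{laws}
p(\rho)=\rho^\gamma,\qquad h(\rho)=\frac{\rho^\gamma}{\gamma-1},\qquad k(\rho)=\frac{(s+3)^2}{4}\rho^s,\qquad \gamma>1,\quad s\geq-1.
\end{equation}
On times of order $1/\epsilon$ the density is expected to follow the fourth order gradient flow
\begin{equation}\label{gf}
\partial_t\br=\dive\big(\br\,\nabla\Phi(\br)\big),\qquad \Phi(\rho)=h'(\rho)-k(\rho)\Delta\rho-\frac12k'(\rho)|\nabla\rho|^2 .
\end{equation}
For $s=-1$ this is a quantum drift--diffusion equation, and for $s=0$ it is a thin film, or degenerate Cahn--Hilliard, equation.

The relative entropy method for diffusive limits of this type was developed in \cite{LT,GLT,LT2}. Constant capillarity is treated in \cite{LT2}; see \cite{GT} for nonmonotone pressures and \cite{GGSW} for measure-valued solutions. For the laws \eqref{laws}, Cianfarani Carnevale and Lattanzio \cite{CL} used the \emph{drift velocity} $v=\sqrt{k(\rho)/\rho}\,\nabla\rho$ of Bresch, Gisclon and Lacroix-Violet \cite{BGL}. They proved \cite[Theorems 4.2 and 5.3]{CL} that dissipative weak solutions satisfy
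\begin{equation}\label{CL}
\Psi^{\rm CL}(t)\leq C\big(\Psi^{\rm CL}(0)+\epsilon^4+\nu\epsilon\big),\qquad
\Psi^{\rm CL}=\int_{\T}\Big(\frac12\rho|u-\bar u|^2+\frac12\rho|v-\bv|^2+h(\rho|\br)\Big)dx,
\end{equation}
where $\bar u=-\epsilon\nabla\Phi(\br)$ and $h(\rho|\br)=h(\rho)-h(\br)-h'(\br)(\rho-\br)$. They assume that $\gamma\geq s+2$ and that $\br$ is smooth and bounded away from zero, and \eqref{CL} gives convergence only if the initial kinetic energy tends to zero. The extension to nonmonotone pressures in \cite{CG} has the same restrictions and the same rate.

More is known in the quantum case $s=-1$. There is a compactness result, without a rate, for the viscous system \cite{ACLS}. For the inviscid system with positive density, ill prepared data are treated in one dimension in \cite{AMZ1}, and the initial layer of regular irrotational solutions is described in \cite{AMZ2}.

When $s>-1$, equation \eqref{gf} has compactly supported solutions, or droplets. They vanish like the power $2/(s+1)$ of the distance to a moving contact line, and the results above do not apply to them. We improve \eqref{CL} as follows.

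\smallskip
\noindent\emph{Vacuum and exponents.} The rate $\epsilon^4$ for the Euler--Korteweg system holds for all $\gamma>1$ and $s\geq-1$, and for every strong solution of \eqref{gf} in the sense of Definition \ref{def:strong} (Theorem \ref{thm:EK}). This class contains the smooth positive solutions and the droplets with a regular contact line.

\smallskip
\noindent\emph{Initial velocity.} The limit holds for any initial velocity with finite kinetic energy (Corollary \ref{cor:ill}). For smooth velocities of order one the rate is $\epsilon^2$.

\smallskip
\noindent\emph{Viscous rate.} Let $\beta=\nu\epsilon\leq1$, and let $\mu_L,\lambda_L$ grow at most like $\rho^\gamma+\rho^{s+2}$. If $\br>0$, the error $\beta$ in \eqref{CL} can be replaced by $\beta^2$. If $\br$ has a contact line and $\mu_L,\lambda_L$ vanish like $\rho^b$, it can be replaced by
\begin{equation}\label{omega}
\omega(\beta)=\begin{cases}
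\beta^2,& b>b_*:=\frac{s+3}{4},\\
\beta^2\log(e/\beta),& b=b_*,\\
\beta^{\frac{3s+5}{2(s+2-b)}},& \frac13\leq b<b_*,\\
\beta^{\frac1{1-b}},& 0<b<\frac13
\end{cases}
\end{equation}
(Theorem \ref{thm:NSK}). The loss for $b\leq b_*$ is due to a shear layer at the contact line.

\smallskip
\noindent\emph{Optimality.} Under explicit nondegeneracy conditions on $\br$, no family of weak solutions improves on $\epsilon^4$, $\epsilon^2$, $\beta^2$ or, for $b\geq1/3$, on $\omega(\beta)$ (Theorem \ref{thm:sharp}).

\smallskip
The strategy is to write $v=\nabla q(\rho)$, and to continue $q(\br)$ across the contact line as a regular function $\bar q$ which takes values \emph{below} $q(0)$ in the vacuum. If $f'=q$, the quantity
\[
G=f(\rho)-f(\br)-\bar q\,(\rho-\br)
\]
penalizes the mass in the vacuum in proportion to its distance from the droplet. All the errors created by the continuation are of this size. The relative energy of \cite{GLT} need not be positive, but it becomes coercive after adding a large multiple of $\int G$, and the growth of $\int G$ is controlled by the friction. Functionals like $\int G$ are familiar as entropies relative to a Barenblatt profile \cite{CT,Otto}, and their link with \eqref{gf} is central in \cite{MMS}. The idea of correcting the relative energy by a lower order term which evolves through the continuity equation is found in \cite{GT}; see also \cite{HHL}. For relative energy estimates near vacuum without capillarity we refer to \cite{FN,GJW}.

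As in \cite{CL}, we take the weak solutions of \eqref{ek} as given. Two cases remain open. For $\gamma<(s+3)/2$ the drift velocity cannot be Lipschitz up to a regular contact line, so in that range our results concern positive solutions only. For $b<1/3$ we do not know whether \eqref{omega} is optimal.

The paper is organized as follows. Section \ref{sec:hilbert} contains the scaling and the class of limit solutions. The relative entropy inequality is proved in Section \ref{sec:relen}, and it is applied to the Euler--Korteweg system in Section \ref{sec:stab}. Section \ref{sec:NSK} deals with viscosity and Section \ref{sec:sharp} with lower bounds. In the Appendix we construct droplets of arbitrary smooth shape.

\section{Diffusive scaling and limit solutions with vacuum}\label{sec:hilbert}

We replace $\partial_t$ by $\epsilon\partial_t$ and set $u=\epsilon V$, $\beta=\nu\epsilon$. System \eqref{ek} becomes
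\begin{equation}\label{scaled}
\left\{\begin{aligned}
&\partial_t\rho+\dive(\rho V)=0,\\
&\epsilon^2\big(\partial_t(\rho V)+\dive(\rho V\otimes V)\big)+\rho V=-\rho\nabla\Phi(\rho)+\beta\dive\cT(\rho,DV).
\end{aligned}\right.
\end{equation}
The leading order of the Hilbert expansion is Darcy's law $V=-\nabla\Phi(\rho)$, which gives \eqref{gf}. The neglected terms have sizes $\epsilon^2$ and $\beta$, which suggests the rate $\epsilon^4+\beta^2$ for a quadratic functional.

Throughout the paper
\[
\kappa=\frac{s+1}2,\quad a=\kappa+\frac12,\quad \mu(\rho)=\rho^{1+\kappa},\quad
q(\rho)=\frac{1+\kappa}{\kappa}(\rho^\kappa-1),\quad f(\rho)=\frac{\rho^{1+\kappa}-(1+\kappa)\rho}{\kappa},
\]
with $q=\log\rho$ and $f=\rho\log\rho-\rho$ if $\kappa=0$. In all cases
\begin{equation}\label{alg}
f'=q,\qquad \rho q'=\mu'=1+\kappa+\kappa q,\qquad \rho q-f=\mu=\kappa f+(1+\kappa)\rho .
\end{equation}
If $\rho^a\in H^1(\T)$, the drift velocity is defined by $\sqrt\rho\,v=\frac{1+\kappa}{a}\nabla\rho^a$. Then $\mu(\rho)\in W^{1,1}$ and $\nabla\mu(\rho)=\rho v$. The potential energy is
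\[
E(\rho)=\int\Big(h(\rho)+\frac12\rho|v|^2\Big).
\]
Here and below $\int$ is taken over $\T$, and $\iint$ over $(0,t)\times\T$. Where $\rho$ is smooth and positive we have $v=\nabla q(\rho)$, and the Bohm identity \cite{BGL} reads
\begin{equation}\label{bohm}
\begin{gathered}
\Phi(\rho)=h'(\rho)-\frac12|v|^2-\mu'(\rho)\dive v,\\
-\rho\nabla\Phi(\rho)=\dive S,\qquad S=-p(\rho)\mathbb I+\mu(\rho)\big(\nabla v+\kappa\dive v\,\mathbb I\big).
\end{gathered}
\end{equation}
For a vector field $\phi$ let $A_\phi=D\phi+\kappa\dive\phi\,\mathbb I$ and $d_\phi=\nabla\dive\phi$. Since $\nabla v$ is symmetric, an integration by parts turns $-\int S:\nabla\phi$ into
\begin{equation}\label{S}
\cS(\rho)[\phi]=\int\Big(p(\rho)\dive\phi+\rho\,v\cdot A_\phi v+\rho\mu'(\rho)\,v\cdot d_\phi\Big),
\end{equation}
which is defined whenever $E(\rho)<\infty$ and $\phi\in C^2$.

\begin{definition}\label{def:strong}
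A function $\br\geq0$, $\br\not\equiv0$, is a \emph{strong solution} of \eqref{gf} on $[0,T]$ if there are functions $\bar q,\bar\Phi$ on $[0,T]\times\T$ such that, with
\[
\bv=\nabla\bar q,\qquad U=-\nabla\bar\Phi,\qquad \sigma=1+\kappa+\kappa\bar q,
\]
the following conditions hold.
\begin{enumerate}
\item[(i)] $\bar q,\bar\Phi,\bv,U$ are $C^1$ in $(t,x)$, $\nabla^2U$ is continuous, and $\nabla(\sigma d_U)$ is bounded.
\item[(ii)] $\cP:=\{\br>0\}=\{\sigma>0\}$, and $\sigma$ and $\nabla\sigma$ have no common zero.
\item[(iii)] In $\cP$, $\br$ is a classical solution of \eqref{gf} with six continuous space derivatives, $\bar q=q(\br)$ and $\bar\Phi=\Phi(\br)$.
\end{enumerate}
The set $\{\sigma=0\}$ is called the contact line.
\end{definition}

Every smooth positive solution is a strong solution, and for $\kappa=0$ there is no vacuum because $\sigma=1$. In general $\sigma=\mu'(\br)=(1+\kappa)\br^\kappa$ in $\cP$. No equation is imposed outside $\cP$. Thus the definition only asks that $\br^\kappa$ vanish linearly at the contact line, and that $\br^\kappa$ and the Darcy velocity $U$ be regular up to it. For $s=0$ this is the zero contact angle condition of thin film theory \cite{GKO,John,Seis}. Examples are given in Remark \ref{rem:explicit} and in the Appendix.

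We fix a strong solution together with $\bar q,\bar\Phi$, and write $D_t=\partial_t+U\cdot\nabla$. By (ii) and compactness,
\begin{equation}\label{level}
|\{x:|\sigma(t,x)|<\tau\}|\leq C\tau\qquad(0\leq t\leq T,\ \tau>0).
\end{equation}
Hence $\int|\sigma|^{-\eta}$ is bounded on $[0,T]$ for every $\eta<1$. In particular $\br\in W^{1,1}((0,T)\times\T)$, and $\partial_t\br+\dive(\br U)=0$ on the whole torus.

\begin{lemma}\label{lem:strong}
For all $\phi\in C^2(\T)$ we have $\cS(\br)[\phi]=\int\br U\cdot\phi$. Moreover,
\[
\frac{d}{dt}\int\mu(\br)=-\kappa\int\mu(\br)\dive U,\qquad \frac d{dt}\Big(E(\br)-\int\bar\Phi\br\Big)=-\int\br\,\partial_t\bar\Phi .
\]
\end{lemma}

\begin{proof}
The tensor $\bar S$ associated with $\br$ by \eqref{bohm} is continuous, vanishes outside $\cP$, and satisfies $\dive\bar S=\br U$ in $\cP$. Test this relation with $\chi(\sigma/\tau)\phi$, where $\chi$ is smooth, $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. By \eqref{level} the term with $\chi'$ vanishes as $\tau\to0$, and the first claim follows. The second one comes from the continuity equation. Finally,
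\[
\frac d{dt}E(\br)=\int\Big(\big(h'(\br)+\tfrac12|\bv|^2\big)\partial_t\br-\dive(\br\bv)\,\partial_t\bar q\Big)=\int\bar\Phi\,\partial_t\br,
\]
because $\dive(\br\bv)\,\partial_t\bar q=(|\bv|^2+\sigma\dive\bv)\,\partial_t\br$ almost everywhere.
\end{proof}

\section{Relative entropy estimate in the presence of vacuum}\label{sec:relen}

In this section and in the next one, $\nu=0$.

\begin{definition}\label{def:weak}
A pair $(\rho,V)$ is a \emph{dissipative weak solution} of \eqref{scaled} with $\beta=0$ if $0\leq\rho\in C([0,T];L^1)$, $\rho V$ is weakly continuous in time, the equations hold in distributions with $-\rho\nabla\Phi(\rho)$ given by \eqref{S}, and for all $t\in[0,T]$
\begin{equation}\label{energy}
\Big(\frac{\epsilon^2}2\int\rho|V|^2+E(\rho)\Big)(t)+\iint\rho|V|^2\leq\Big(\frac{\epsilon^2}2\int\rho|V|^2+E(\rho)\Big)(0)<\infty .
\end{equation}
\end{definition}

This includes the dissipative solutions of \cite[Definition 3.1]{CL}; the equation for $\rho v$ required there is not needed. Let $M$ be an upper bound for the mass $\int\rho$. Unless otherwise stated, the constants $C,c>0$ depend only on $n,s,\gamma,T,M,\bar q$ and $\bar\Phi$. Since $\rho\leq2M$ on at least half of the torus, Poincar\'e's inequality gives $\rho^a\in L^\infty(0,T;H^1)$.

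\begin{lemma}\label{lem:chain}
For all $t\in[0,T]$ we have $\int f(\rho)\big|_0^t=\iint\rho V\cdot v$.
\end{lemma}

\begin{proof}
Let $\eta_\delta$ be a standard mollifier in $x$, $\rho_\delta=\eta_\delta*\rho$ and $j_\delta=\eta_\delta*(\rho V)$. Then
\begin{equation}\label{moll}
|j_\delta|^2\leq\rho_\delta\,\eta_\delta*(\rho|V|^2),
\end{equation}
and $|\nabla\rho_\delta|^2\leq C_\delta\rho_\delta$, because $\rho_\delta\geq0$ has bounded second derivatives. We differentiate $\int f(\rho_\delta+\delta')$ in time and let $\delta'\to0$ by dominated convergence. This gives
\begin{equation}\label{chaind}
\int f(\rho_\delta)\Big|_0^t=\frac{1+\kappa}{a}\iint\frac{j_\delta}{\sqrt{\rho_\delta}}\cdot\nabla\rho_\delta^a ,
\end{equation}
where the quotient is zero on $\{\rho_\delta=0\}$. By \eqref{moll} and generalized dominated convergence, $j_\delta/\sqrt{\rho_\delta}\to\sqrt\rho\,V$ in $L^2_{t,x}$.

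We claim that $\nabla\rho_\delta^a$ is bounded in $L^2_{t,x}$. If $\frac12\leq a\leq1$, then $\nabla\rho=a^{-1}\rho^{1-a}\nabla\rho^a$, and the inequalities of Cauchy--Schwarz and Jensen give
\[
|\nabla\rho_\delta|\leq a^{-1}\rho_\delta^{1-a}\big(\eta_\delta*|\nabla\rho^a|^2\big)^{1/2}.
\]
If $a>1$, let $\langle\cdot\rangle$ be the mean on $B_\delta(x)$, where $\rho_\delta(x)>0$, and let $y=\langle\rho^a\rangle^{1/a}\geq c\rho_\delta(x)$. Since $|\rho-y|\leq y^{1-a}|\rho^a-y^a|$, Poincar\'e's inequality gives
\[
|\nabla\rho_\delta(x)|\leq C\delta^{-1}\langle|\rho-y|\rangle\leq C\rho_\delta(x)^{1-a}\langle|\nabla\rho^a|\rangle .
\]
The claim follows, and so $\nabla\rho_\delta^a\rightharpoonup\nabla\rho^a$ in $L^2_{t,x}$. The left side of \eqref{chaind} converges as well, since $\rho(t)\in L^\gamma\cap L^{2a}$ for every $t$ and $2a\geq1+\kappa$.
\end{proof}

We measure the distance between the densities by
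\[
G=f(\rho)-f(\br)-\bar q(\rho-\br),\qquad \cN_0=\int\Big(\frac12\rho|v-\bv|^2+h(\rho|\br)\Big),\qquad \cN=\cN_0+\int G .
\]
From \eqref{alg} we obtain, on the whole torus,
\begin{equation}\label{Gid}
G=f(\rho)-\bar q\rho+\mu(\br),\qquad \kappa G=\mu(\rho)-\mu(\br)-\sigma(\rho-\br)=\mu(\rho)-\sigma\rho+\kappa\mu(\br).
\end{equation}
Moreover $G=\br^{1+\kappa}f(\rho/\br\,|\,1)$ in $\cP$, and $G=\rho(\rho^\kappa+|\sigma|)/\kappa$ outside $\cP$. Setting $\cA=\cP\cap\{\br/2\leq\rho\leq2\br\}$, we deduce
\begin{equation}\label{Glow}
G\geq c\,\br^{\kappa-1}|\rho-\br|^2\ \text{ in }\cA,\qquad G\geq c(\rho+\br)(\rho^\kappa+|\sigma|)\ \text{ outside }\cA .
\end{equation}
The next lemma replaces the pointwise inequality of \cite{BGL} which requires $\gamma\geq s+2$ in \cite{CL}. Let $R=2\max\{1,M,\max\br\}$.

\begin{lemma}\label{lem:coer}
At every time:
\begin{enumerate}
\item[(a)] $\int_{\{\rho>2R\}}(\rho^\gamma+\rho^{s+2})\leq C\cN_0$;
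\item[(b)] $\int\rho|\mu'(\rho)-\sigma|^2\leq C\cN$;
\item[(c)] $\|\rho-\br\|_{L^1}\leq C(\sqrt\cN+\cN)$;
\item[(d)] if $\br>0$ on $[0,T]\times\T$, then $\cN\leq C\cN_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\{\rho>R\}$ we have $h(\rho|\br)\geq c\rho^\gamma\geq c\rho$. The function $y=(\rho^a-R^a)_+$ vanishes on at least half of the torus, so
\[
\int y^2\leq C\int|\nabla y|^2\leq C\int_{\{\rho>R\}}\rho\big(|v-\bv|^2+1\big)\leq C\cN_0 .
\]
Since $2a=s+2$, this proves (a). By (a), it suffices to consider the set $\{\rho\leq2R\}$ in the other statements. There, \eqref{Glow} gives $\rho|\mu'(\rho)-\sigma|^2\leq CG$, which proves (b). It also gives
\[
|\rho-\br|^2\leq C\big(1+|\sigma|^{\frac1\kappa-1}\big)G,
\]
where the bracket is replaced by $1$ if $\kappa=0$. The bracket is integrable by \eqref{level}, and (c) follows by Cauchy--Schwarz. If $\br>0$ everywhere, then $G\leq C|\rho-\br|^2\leq Ch(\rho|\br)$ on $\{\rho\leq2R\}$, which is (d).
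\end{proof}

We now expand the stress around $\br$. For $\phi\in C^2$ with $\sigma d_\phi$ Lipschitz, define
\begin{align*}
Z_\phi&=(1+\kappa)\bv\cdot d_\phi-\dive(2A_\phi\bv+\sigma d_\phi),\\
\ell_\phi&=p'(\br)\dive\phi+\sigma Z_\phi-\bv\cdot A_\phi\bv-\sigma\bv\cdot d_\phi,\\
\cQ[\phi]&=\int\Big(\rho(v-\bv)\cdot A_\phi(v-\bv)+\rho(\mu'(\rho)-\sigma)(v-\bv)\cdot d_\phi+\kappa Z_\phi G+(\gamma-1)h(\rho|\br)\dive\phi\Big).
\end{align*}
By Lemma \ref{lem:coer}(b),
\begin{equation}\label{Qbound}
|\cQ[\phi]|\leq C\big(\|\nabla\phi\|_\infty+\|d_\phi\|_\infty+\|Z_\phi\|_\infty\big)\cN .
\end{equation}

\begin{lemma}\label{lem:stress}
For such $\phi$,
\begin{equation}\label{expand}
\cS(\rho)[\phi]=\int\br U\cdot\phi+\int(\rho-\br)\ell_\phi+\cQ[\phi].
\end{equation}
In $\cP$ we have $\ell_U=-D_t\bar\Phi$. If $\phi\in C^3$ and $\dive(\br\phi)=0$, then in $\cP$
\begin{equation}\label{divfree}
\ell_\phi=U\cdot\phi,\qquad Z_\phi=\phi\cdot\nabla\dive\bv-\kappa\dive\phi\,\dive\bv .
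\end{equation}
\end{lemma}

\begin{proof}
Insert in \eqref{S} the identities
\begin{align*}
\rho v\cdot A_\phi v&=\rho(v-\bv)\cdot A_\phi(v-\bv)+2\nabla\mu(\rho)\cdot A_\phi\bv-\rho\bv\cdot A_\phi\bv,\\
\rho\mu'(\rho)v&=\rho(\mu'(\rho)-\sigma)(v-\bv)+\sigma\nabla\mu(\rho)+(1+\kappa)\mu(\rho)\bv-\rho\sigma\bv .
\end{align*}
After an integration by parts, the terms linear in $\mu(\rho)$ add up to $\int\mu(\rho)Z_\phi$. Subtract the same formula with $\br$ in place of $\rho$. Then \eqref{expand} follows from \eqref{Gid}, Lemma \ref{lem:strong} and $p(\rho|\br)=(\gamma-1)h(\rho|\br)$.

For a differential expression $F$ in the density, let $F'$ be its linearization at $\br$. In $\cP$ we set $\partial_\phi F=\phi\cdot\nabla F(\br)-F'[\dive(\br\phi)]$. This operation obeys the product and chain rules, and
\[
\partial_\phi\rho=-\br\dive\phi,\qquad \partial_\phi\partial_iF=\partial_i\partial_\phi F-\partial_i\phi\cdot\nabla F .
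\]
Therefore $\partial_\phi q=-\sigma\dive\phi$, $\partial_\phi\mu'=-\kappa\sigma\dive\phi$, $\partial_\phi h'=-p'(\br)\dive\phi$, and
\begin{align*}
\partial_\phi v&=-(2A_\phi\bv+\sigma d_\phi)+(\bv\cdot\nabla)\phi+\kappa\bv\dive\phi,\\
\partial_\phi\dive v&=\dive\partial_\phi v-\nabla\phi:\nabla\bv=Z_\phi+\kappa\dive\phi\,\dive\bv .
\end{align*}
In particular $\bv\cdot\partial_\phi v=-\bv\cdot A_\phi\bv-\sigma\bv\cdot d_\phi$, and \eqref{bohm} gives $\partial_\phi\Phi=-\ell_\phi$. It remains to observe that $\partial_U=D_t$, and that $\partial_\phi=\phi\cdot\nabla$ when $\dive(\br\phi)=0$.
\end{proof}

The three residuals
\[
r_0=\bar\Phi-h'(\br)+\frac12|\bv|^2+\sigma\dive\bv,\qquad r_1=D_t\bar q+\sigma\dive U,\qquad r_2=D_t\bar\Phi+\ell_U
\]
vanish in $\cP$, but in general not in the vacuum. They are controlled by $G$.

\begin{lemma}\label{lem:res}
We have $\rho(|r_0|+|r_1|+|r_2|)\leq CG$. Moreover, there is a constant $\Lambda>0$ such that
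\begin{equation}\label{equiv}
\cN\leq E(\rho)-E(\br)-\int\bar\Phi(\rho-\br)+\Lambda\int G\leq C\cN .
\end{equation}
\end{lemma}

\begin{proof}
The functions $\bar\Phi+\frac12|\bv|^2$, $D_t\bar q$ and $D_t\bar\Phi-\bv\cdot A_U\bv$ are Lipschitz in $x$, uniformly in $t$. They differ from $r_0,r_1,r_2$ by $O(|\sigma|+\br^{\gamma-1})$. Approaching the contact line from $\cP$, we see that they vanish on it. Since $\br(t)$ has positive mass, Definition \ref{def:strong}(ii) implies
\[
\dist\big(x,\{\sigma(t,\cdot)=0\}\big)\leq C|\sigma(t,x)|\quad\text{if }\sigma(t,x)<0 .
\]
Hence $|r_i|\leq C|\sigma|$ in the vacuum, and the first claim follows from \eqref{Glow}. Next,
\[
\frac12\rho|v|^2-\frac12\br|\bv|^2=\frac12\rho|v-\bv|^2+\nabla\big(\mu(\rho)-\mu(\br)\big)\cdot\bv-\frac12(\rho-\br)|\bv|^2 .
\]
Integrating by parts and using \eqref{Gid} and $\br r_0=0$, we find
\[
E(\rho)-E(\br)-\int\bar\Phi(\rho-\br)=\cN_0-\int\big(\kappa G\dive\bv+\rho r_0\big).
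\]
This gives \eqref{equiv} for $\Lambda$ large.
\end{proof}

\begin{remark}\label{rem:gamma}
The same proof shows that $h'(\br)=O(\sigma)$ near a contact line. Since $h'(\br)$ is a multiple of $\sigma^{(\gamma-1)/\kappa}$ in $\cP$, a strong solution can have a contact line only if $\gamma\geq1+\kappa=(s+3)/2$. This range contains the range $\gamma\geq s+2$ of \cite{CL}.
\end{remark}

\begin{theorem}\label{thm:relen}
Let $(\rho,V)$ be a dissipative weak solution, and let $W\in C^1([0,T];C^3(\T))$ be a vector field. Set
\[
\tU=U+W,\qquad w=V-\tU,\qquad \bar e=W+\epsilon^2\big(\partial_t\tU+(\tU\cdot\nabla)\tU\big),
\]
and let $\mathcal R$ be the sum of $\frac{\epsilon^2}2\int\rho|w|^2$ and the middle term of \eqref{equiv}. Then, for all $t\in[0,T]$,
\begin{equation}\label{relen}
\begin{aligned}
\mathcal R\big|_0^t+\iint\rho|w|^2\leq{}&-\iint\rho w\cdot\big(\bar e+\epsilon^2(w\cdot\nabla)\tU\big)-\int_0^t\cQ[\tU]\,d\tau-\iint(\rho-\br)(\ell_W-U\cdot W)\\
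&+\Lambda\iint\big(\rho(w+W)\cdot(v-\bv)-\kappa G\dive U\big)-\iint\rho(r_2+\Lambda r_1).
\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
Test the momentum equation with $\tU$ and the continuity equation with $\frac{\epsilon^2}2|\tU|^2$. Combining the results with \eqref{energy}, we get
\begin{equation}\label{step1}
\Big(\frac{\epsilon^2}2\int\rho|w|^2+E(\rho)\Big)\Big|_0^t\leq-\iint\rho w\cdot\Big(V+\epsilon^2\big(\partial_t\tU+(V\cdot\nabla)\tU\big)\Big)-\int_0^t\cS(\rho)[\tU]\,d\tau .
\end{equation}
Next, test the continuity equation with $\bar\Phi$. By Lemma \ref{lem:strong} and $\partial_t\bar\Phi=D_t\bar\Phi+|U|^2$,
\begin{equation}\label{step2}
\Big(-E(\br)-\int\bar\Phi(\rho-\br)\Big)\Big|_0^t=\iint\Big(-(\rho-\br)D_t\bar\Phi+\rho(w+W)\cdot U+\br|U|^2\Big).
\end{equation}
Finally, test the continuity equation with $\bar q$. By Lemmas \ref{lem:strong} and \ref{lem:chain} and by \eqref{Gid},
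\begin{equation}\label{step3}
\begin{aligned}
\int G\,\Big|_0^t&=\iint\Big(\rho(V-U)\cdot(v-\bv)+U\cdot\nabla\mu(\rho)-\rho D_t\bar q-\kappa\mu(\br)\dive U\Big)\\
&=\iint\Big(\rho(w+W)\cdot(v-\bv)-\kappa G\dive U-\rho r_1\Big).
\end{aligned}
\end{equation}
Add \eqref{step1}, \eqref{step2} and $\Lambda$ times \eqref{step3}. By \eqref{expand},
\[
\cS(\rho)[\tU]+\int\Big((\rho-\br)D_t\bar\Phi-\rho W\cdot U-\br|U|^2\Big)=\cQ[\tU]+\int\Big(\rho r_2+(\rho-\br)(\ell_W-U\cdot W)\Big).
\]
Since $V-U=w+W$, we obtain \eqref{relen}.
\end{proof}

\section{Stability and convergence for the Euler--Korteweg model}\label{sec:stab}

Let $u_*\in C^3(\T)$ be a vector field and $K=\|u_*\|_{C^3}$. From now on $W=\epsilon^{-1}e^{-t/\epsilon^2}u_*$. This is the usual initial layer, as in \cite{AMZ2}; well prepared data correspond to $u_*=0$. We set
\[
\Psi(t)=\frac{\epsilon^2}2\int\rho|w|^2+\cN=\int\Big(\frac12\rho\big|u-\epsilon U-e^{-t/\epsilon^2}u_*\big|^2+\frac12\rho|v-\bv|^2+h(\rho|\br)+G\Big).
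\]

\begin{theorem}\label{thm:EK}
Let $n\geq1$, $\gamma>1$ and $s\geq-1$. Let $\br$ be a strong solution of \eqref{gf} on $[0,T]$, possibly with vacuum, and let $(\rho,V)$ be a dissipative weak solution of \eqref{scaled} with $\beta=0$ and mass at most $M$. Then
\begin{equation}\label{mainEK}
\sup_{[0,T]}\Psi+\int_0^T\!\!\int\rho|w|^2\leq Ce^{C\epsilon K}\Big(\Psi(0)+\epsilon^4+\epsilon^2(K^2+K^4)\Big),
\end{equation}
with $C$ independent of $\epsilon$ and $u_*$. In particular, for $u_*=0$,
\[
\Psi(t)\leq C\big(\Psi(0)+\epsilon^4\big),\qquad 0\leq t\leq T .
\]
If $\br>0$, the term $G$ may be omitted from $\Psi$ on both sides.
\end{theorem}

The last statement is \eqref{CL} for $\nu=0$, without the condition $\gamma\geq s+2$.

\begin{proof}
Let $g(t)=\|W(t)\|_{C^3}=K\epsilon^{-1}e^{-t/\epsilon^2}$, so that
\begin{equation}\label{gint}
\int_0^Tg\leq\epsilon K,\qquad\int_0^Tg^2\leq K^2,\qquad\int_0^T\epsilon^4g^4\leq\epsilon^2K^4 .
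\end{equation}
Since $W+\epsilon^2\partial_tW=0$, we have $|\bar e|\leq C\epsilon^2(1+g^2)$. By Young's inequality,
\[
\int\rho|w|\big(|\bar e|+\Lambda|v-\bv|\big)\leq\frac12\int\rho|w|^2+C\epsilon^4(1+g^4)+C\Psi .
\]
By \eqref{Qbound} and Lemma \ref{lem:res},
\[
|\cQ[\tU]|+\int\Big(\epsilon^2\rho|w|^2|\nabla\tU|+G|\dive U|+\rho|r_1|+\rho|r_2|\Big)\leq C(1+g)\Psi .
\]
Since $|\ell_W|\leq Cg$, Lemma \ref{lem:coer}(c) and the mass bound give
\[
\int\Big(|\rho-\br||\ell_W-U\cdot W|+\rho|W||v-\bv|\Big)\leq Cg\big(\sqrt\Psi+\Psi\big).
\]
Moreover $g\sqrt\Psi\leq\epsilon^{-2}e^{-t/\epsilon^2}(\Psi+\epsilon^2K^2)$, and $\Psi\leq\mathcal R\leq C\Psi$ by \eqref{equiv}. Hence \eqref{relen} yields
\[
\Psi(t)+\frac12\iint\rho|w|^2\leq C\Big(\Psi(0)+\epsilon^4+\epsilon^2(K^2+K^4)\Big)+C\int_0^t\big(1+g+\epsilon^{-2}e^{-\tau/\epsilon^2}\big)\Psi\,d\tau .
\]
The weight in the last term has integral at most $T+\epsilon K+1$, so Gronwall's lemma gives \eqref{mainEK}. The final statement follows from Lemma \ref{lem:coer}(d).
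\end{proof}

\begin{corollary}\label{cor:ill}
Consider dissipative weak solutions with $\epsilon\to0$ and mass at most $M$. Assume that $\cN(0)\to0$, and that $(\sqrt\rho\,u)(0)\to\sqrt{\br(0)}\,u_0$ in $L^2$ for some $u_0\in L^2(\br(0)dx)$. Then, for every $t_0\in(0,T)$,
\[
\sup_{[0,T]}\cN\to0,\qquad\sup_{[t_0,T]}\int\rho|u|^2\to0 .
\]
\end{corollary}

\begin{proof}
Fix a smooth $u_*$. By Lemma \ref{lem:coer}(c), $\sqrt{\rho(0)}\to\sqrt{\br(0)}$ in $L^2$, so $\Psi(0)\to\frac12\int\br(0)|u_0-u_*|^2$. By \eqref{mainEK}, the upper limits of both quantities are at most $C\int\br(0)|u_0-u_*|^2$, with $C$ independent of $u_*$. Smooth fields are dense in $L^2(\br(0)dx)$.
\end{proof}

\section{Convergence rates for the Navier--Stokes--Korteweg model}\label{sec:NSK}

By \eqref{lame}, $\cT(\rho,B):B'$ is a symmetric nonnegative bilinear form on symmetric matrices. From now on the constants may also depend on $\mu_L$ and $\lambda_L$.

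\begin{definition}\label{def:NSK}
For $\beta>0$, a \emph{dissipative weak solution} of \eqref{scaled} is defined as in Definition \ref{def:weak}, with the following additions. We require $\mu_L(\rho),\lambda_L(\rho)\in L^\infty(0,T;L^1)$. The viscous stress is $\cT(\rho,DV)$ for a measurable symmetric matrix field $DV$, and the term $\beta\iint\cT(\rho,DV):DV$ is added to the left side of \eqref{energy}. Finally, for almost every $t$,
\begin{equation}\label{DV}
\int\chi(\rho)\cT(\rho,B):DV=-\int V\cdot\dive\big(\chi(\rho)\cT(\rho,B)\big)
\end{equation}
for all $\chi\in C^1_c((0,\infty))$ and all symmetric $B\in C^1(\T)$.
\end{definition}

Condition \eqref{DV} says that $DV$ is the symmetric gradient of $V$ away from vacuum, which is implicit in \cite[Definition 5.1]{CL}. Its right side is finite because $\rho^a\in H^1$ and $\sqrt\rho\,V\in L^2$. For the improved rates we use the assumptions
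\begin{align}
\mu_L+|\lambda_L|&\leq C(\rho^\gamma+\rho^{s+2})&&\text{for }\rho\geq1,\label{Vinf}\\
\mu_L+|\lambda_L|+\rho|\mu_L'|+\rho|\lambda_L'|&\leq C\rho^b&&\text{for }0<\rho\leq1.\label{Vzero}
\end{align}
We say that \emph{hypothesis} (V) holds if $0<\beta\leq1$, \eqref{Vinf} holds, and one of the following is true:
\begin{itemize}
\item $\br>0$ on $[0,T]\times\T$, in which case we set $\omega(\beta)=\beta^2$;
\item $\br$ has a contact line and \eqref{Vzero} holds with $b>0$, in which case $\omega$ is given by \eqref{omega}.
\end{itemize}
The point of the next lemma is that, away from vacuum, the viscous error can be absorbed by the friction rather than by the viscous dissipation.

\begin{lemma}\label{lem:visc}
Under hypothesis \textup{(V)}, for almost every $t$,
\[
\beta\Big|\int\cT(\rho,D\tU):Dw\Big|\leq\frac14\int\rho|w|^2+\frac\beta2\int\cT(\rho,Dw):Dw+C(1+g^2)\big(\cN+\omega(\beta)\big).
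\]
\end{lemma}

\begin{proof}
For $\delta\in(0,1]$ take $\chi\in C_c^1((\delta,4R))$ with $0\leq\chi\leq1$, $\chi=1$ on $[2\delta,2R]$ and $\rho|\chi'|\leq C$. Split the integral by means of $\chi(\rho)$. We apply \eqref{DV} to the part with $\chi$, and Young's inequality to both parts. The left side is then bounded by the first two terms on the right plus $CI$, where
\[
I=\beta^2\int\frac1\rho\big|\dive\big(\chi(\rho)\cT(\rho,D\tU)\big)\big|^2+\beta(1+g^2)\int(1-\chi(\rho))\big(\mu_L+|\lambda_L|\big)(\rho).
\]
By \eqref{Vinf} and Lemma \ref{lem:coer}(a), the set $\{\rho>2R\}$ contributes at most $C(1+g^2)\cN$.

If $\br>0$, take $\delta=\min\{1,\frac14\min\br\}$. The first term of $I$ is at most $C\beta^2(1+g^2)(1+\cN)$. On $\{\rho<2\delta\}$ we have $G\geq c$ by \eqref{Glow}. The lemma follows in this case.

Suppose now that there is a contact line. Then $\kappa>0$ and $a>b_*=\frac{1+\kappa}2$, so we may assume $b\leq a$. Choose
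\begin{equation}\label{delta}
\delta=\beta^{1/(2a-b)} .
\end{equation}
Since $(1+\kappa)\nabla\rho=\rho^{1-\kappa}v$ on $\{\delta<\rho<4R\}$, on that set
\[
\frac{\beta^2}\rho\big|\dive\big(\chi(\rho)\cT(\rho,D\tU)\big)\big|^2\leq C(1+g^2)\beta^2\rho^{2b-2a}\big(1+|v-\bv|^2\big).
\]
There we also have $\beta^2\rho^{2b-2a}\leq\beta^2\delta^{2b-2a-1}\rho=\delta^{2\kappa}\rho\leq\rho$. The quotient of $\beta^2\rho^{2b-2a}$ by $\beta\rho^b$ is $(\delta/\rho)^{2a-b}$. Therefore
\[
I\leq C(1+g^2)\Big(\cN+\int_{\{\rho\leq4R\}}\min\{\beta\rho^b,\beta^2\rho^{2b-2a}\}\Big).
\]
In $\cA$, $\rho$ is comparable to $\sigma^{1/\kappa}$. By \eqref{level}, the integral over $\cA$ is at most
\begin{equation}\label{layer}
C\beta^2\int_0^1\max\{\tau,\delta^\kappa\}^{(2b-2a)/\kappa}\,d\tau\leq C\omega(\beta).
\end{equation}
Indeed, the exponent equals $-1$ exactly when $b=b_*$. For $b<b_*$ the left side is of order $\beta^{(2a+\kappa)/(2a-b)}$, with $2a+\kappa=(3s+5)/2$, and
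\begin{equation}\label{third}
(1-b)\frac{2a+\kappa}{2a-b}\leq1\quad\Longleftrightarrow\quad b\geq\frac13 .
\end{equation}
Outside $\cA$ we use \eqref{Glow}. If $b\geq b_*$, then $\beta\rho^b\leq\beta^2+\rho^{2b}\leq\beta^2+CG$. If $b<b_*$, then $\omega(\beta)=\beta^\vartheta$ with $1<\vartheta<2$, and $(1-b)\vartheta\leq1$ by \eqref{third}. Using $x\leq y+x^\vartheta y^{1-\vartheta}$ for $x,y>0$, we get
\[
\beta\rho^b\leq\rho|\sigma|+\beta^\vartheta\rho^{1-(1-b)\vartheta}|\sigma|^{1-\vartheta}\leq CG+C\beta^\vartheta|\sigma|^{1-\vartheta}.
\]
The function $|\sigma|^{1-\vartheta}$ is integrable by \eqref{level}.
\end{proof}

The total error is
\[
\cY=\sup_{[0,T]}\Psi+\int_0^T\!\!\int\Big(\rho|w|^2+\beta\,\cT(\rho,Dw):Dw\Big).
\]

\begin{theorem}\label{thm:NSK}
Let $n\geq1$, $\gamma>1$ and $s\geq-1$. Let $\br$ be a strong solution of \eqref{gf} on $[0,T]$, possibly with vacuum, and let $(\rho,V)$ be a dissipative weak solution of \eqref{scaled} with $\beta=\nu\epsilon>0$ and mass at most $M$.
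\begin{enumerate}
\item[(i)] If $\int(\mu_L+|\lambda_L|)(\rho)\leq\tilde E$ for almost every $t$, then
\[
\cY\leq Ce^{C\epsilon K}\Big(\Psi(0)+\epsilon^4+\epsilon^2(K^2+K^4)+\tilde E(1+K^2)\nu\epsilon\Big).
\]
\item[(ii)] Under hypothesis \textup{(V)},
\[
\cY\leq Ce^{CK^2}\Big(\Psi(0)+\epsilon^4+\epsilon^2K^2+\omega(\nu\epsilon)\Big).
\]
\end{enumerate}
The constant $C$ is independent of $\epsilon$, $\nu$ and $u_*$. In particular, if $\br>0$, $\nu\epsilon\leq1$ and \eqref{Vinf} holds, then
\[
\Psi^{\rm CL}(t)\leq C\big(\Psi^{\rm CL}(0)+\epsilon^4+\nu^2\epsilon^2\big),\qquad 0\leq t\leq T .
\]
\end{theorem}

\begin{proof}
The only change in the proof of Theorem \ref{thm:relen} is that the right side of \eqref{step1}, and hence of \eqref{relen}, contains the further term
\[
-\beta\iint\cT(\rho,DV):Dw=-\beta\iint\cT(\rho,Dw):Dw-\beta\iint\cT(\rho,D\tU):Dw .
\]
In case (i), Young's inequality bounds the last term by
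\[
\frac\beta2\iint\cT(\rho,Dw):Dw+C\tilde E\beta\int_0^t(1+g^2)\,d\tau .
\]
In case (ii) we use Lemma \ref{lem:visc}, which adds $C(1+g^2)$ to the Gronwall weight. In both cases we conclude as for Theorem \ref{thm:EK}, using \eqref{gint}. The last statement follows with $u_*=0$ from Lemma \ref{lem:coer}(d).
\end{proof}

\begin{remark}
By (i), Corollary \ref{cor:ill} holds for the viscous system whenever $\nu\epsilon\to0$ and $\tilde E$ stays bounded. For $\mu_L=\mu$ and $\lambda_L=2(\rho\mu'-\mu)$, the choice discussed in \cite{CL}, we have $b=2b_*$. The viscous error is then $O(\nu^2\epsilon^2)$ for every $s$, with or without vacuum. The same is true for $\mu_L=\rho$, $\lambda_L=0$ when $-1\leq s<1$.
\end{remark}

\section{Optimality of the rates}\label{sec:sharp}

\begin{theorem}\label{thm:sharp}
Fix $\br$, $u_*$ and $\nu\geq0$, and assume \textup{(V)} if $\nu>0$. Consider any family of dissipative weak solutions with $\epsilon\to0$ and with data $\rho(0)=\br(0)$, $u(0)=\epsilon U(0)+u_*$. Let $N=\sup_{[0,T]}\cN$. In each of the following cases there is $c>0$ such that the stated bound holds for all small $\epsilon$.
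\begin{enumerate}
\item[(i)] If $\nu=0$ and $\dive(\br(0)u_*)\not\equiv0$, then $N\geq c\epsilon^2$.
\item[(ii)] If $\nu=0$, $u_*=0$ and $\dive(\br D_tU)\not\equiv0$, then $N\geq c\epsilon^4$.
\item[(iii)] If $\nu>0$, $u_*=0$ and $\dive\dive\cT(\br,DU)\not\equiv0$, then $N\geq c\nu^2\epsilon^2$.
\item[(iv)] Let $\nu>0$, $u_*=0$, $\mu_L=\rho^b$ and $\lambda_L=\lambda_0\rho^b$, with $\frac13\leq b\leq b_*$. If $\nabla\sigma$ is not an eigenvector of $DU$ at some point of the contact line, then $\cY\geq c\,\omega(\nu\epsilon)$.
\end{enumerate}
\end{theorem}

The conditions in (i)--(iii) are meant in the sense of distributions. Testing with $\bar\Phi$ shows that the one in (ii) holds unless $\int\br|U|^2$ is constant in time, and the one in (iii) holds unless $\cT(\br,DU)\equiv0$. The condition in (iv) requires $n\geq2$, and it says that the Darcy flow has shear at the contact line.

\begin{proof}
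Here $\iint$ is taken over $(0,T)\times\T$. By Theorems \ref{thm:EK} and \ref{thm:NSK}, $\cY\to0$, and $\iint\rho|V|^2$ is bounded. For a test field $\phi$ vanishing at $t=T$, the momentum equation and \eqref{expand} give
\begin{equation}\label{test}
\iint\rho(V-U)\cdot\phi-\iint(\rho-\br)(\ell_\phi-U\cdot\phi)-\int_0^T\cQ[\phi]\,dt=I[\phi],
\end{equation}
where
\[
I[\phi]=\epsilon\int(\rho u\cdot\phi)(0)+\epsilon^2\iint\rho V\cdot\big(\partial_t\phi+(V\cdot\nabla)\phi\big)-\beta\iint\cT(\rho,DV):D\phi .
\]

\emph{Cases} (i)--(iii). Take $\phi=\nabla\zeta$, with $\zeta\in C_c^\infty([0,T)\times\T)$ fixed. The two continuity equations give $\iint\rho(V-U)\cdot\nabla\zeta=-\iint(\rho-\br)D_t\zeta$. Hence, by Lemma \ref{lem:coer}(c) and \eqref{Qbound},
\[
|I[\nabla\zeta]|\leq C_\zeta\sqrt N .
\]
In case (i), $\epsilon^{-1}I[\nabla\zeta]\to\int\br(0)u_*\cdot\nabla\zeta(0)$. In the other two cases take $\zeta(0)=0$. In case (ii), $\rho\to\br$ in $L^1$ and $\iint\rho|V-U|^2\to0$, so
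\[
\epsilon^{-2}I[\nabla\zeta]\to-\iint\br D_tU\cdot\nabla\zeta .
\]
In case (iii), $\iint\cT(\rho,Dw):Dw\leq\cY/\beta\to0$ by Theorem \ref{thm:NSK}(ii). Moreover $\mu_L(\rho)\to\mu_L(\br)$ and $\lambda_L(\rho)\to\lambda_L(\br)$ in $L^1$, by \eqref{Vinf} and Lemma \ref{lem:coer}. Thus
\[
\beta^{-1}I[\nabla\zeta]\to-\iint\cT(\br,DU):\nabla^2\zeta .
\]
In each case $\zeta$ can be chosen so that the limit is not zero.

\emph{Case} (iv). There are a constant antisymmetric matrix $\mathsf A$ and a function $0\leq\psi\in C_c^\infty((0,T)\times\T)$, positive at some point of the contact line, such that
\[
\mathsf A\nabla\sigma\cdot DU\nabla\sigma\geq c>0\quad\text{on }\operatorname{supp}\psi .
\]
Let $\delta$ be given by \eqref{delta}. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Define
\[
F(y)=y^b\chi(y/\delta),\qquad\phi=\frac\beta\br\,\mathsf A\nabla\big(\psi F(\br)\big),\qquad\varpi=\beta\br^{\,b-2a}\mathbf 1_{\{\br>\delta\}}\leq1 .
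\]
Then $\phi$ is supported in $\cP$ and $\dive(\br\phi)=0$. Since $\nabla\br=\br\nabla\sigma/(\kappa\sigma)$,
\begin{equation}\label{phi}
\phi=\frac{\beta F'(\br)}{\kappa\sigma}\,\psi\,\mathsf A\nabla\sigma+O(\varpi\sigma^2),\qquad\dive\phi=-\frac{\beta F(\br)}{\kappa\sigma\br}\,\mathsf A\nabla\psi\cdot\nabla\sigma .
\end{equation}
Each derivative of a function of $\br$ costs a factor $C/\sigma$ in these expressions. Hence
\[
|\phi|\leq C\varpi\sigma,\qquad|\partial_t\phi|+|\nabla\phi|+|d_\phi|\leq C\varpi .
\]
Differentiating the identity $r_0=0$ and using Remark \ref{rem:gamma}, we see that $\sigma\nabla\dive\bv$ is bounded in $\cP$. By \eqref{divfree}, $Z_\phi$ is bounded uniformly in $\beta$, and the second term of \eqref{test} vanishes. Thus \eqref{test} and \eqref{Qbound} give
\begin{multline}\label{low}
\beta\iint\phi\cdot\dive\cT(\br,DU)\leq C(\cY+\epsilon^2)+C\beta\iint|\rho^b-\br^b|\varpi\\
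+C\sqrt\cY\Big(\iint\big(\rho\sigma^2\varpi^2+\beta\rho^b\varpi\big)\Big)^{1/2}.
\end{multline}
Write $\omega=\omega(\beta)$. As in \eqref{layer},
\[
\iint\br^{2a}\varpi^2=\beta\iint\br^b\varpi=\beta^2\iint_{\{\br>\delta\}}\br^{\,2b-2a}\leq C\omega .
\]
Since $2b\leq1+\kappa$, we have $|y^b-1|^2\leq Cf(y|1)$ for all $y\geq0$. Therefore
\[
\beta\iint|\rho^b-\br^b|\varpi\leq C\iint\br^{2a}\varpi^2\big(G/\br^{1+\kappa}\big)^{1/2}\leq C\sqrt{\omega\cY}.
\]
Also $\rho\sigma^2\varpi^2\leq C(\br^{2a}\varpi^2+G)$ by \eqref{Glow}, and $\epsilon^2=\beta^2/\nu^2=o(\omega)$. So the right side of \eqref{low} is at most $C(\cY+\sqrt{\omega\cY})+o(\omega)$.

On the other hand, by \eqref{phi} and $\mathsf A\nabla\sigma\cdot\nabla\sigma=0$,
\[
\beta\phi\cdot\dive\cT(\br,DU)=\frac{2b\beta^2\br^bF'(\br)}{\kappa^2\sigma^2}\,\psi\,\mathsf A\nabla\sigma\cdot DU\nabla\sigma+O(\beta\br^b\varpi\sigma).
\]
The first term is at least $c\beta^2\psi\br^{\,2b-2a}\mathbf 1_{\{\br>2\delta\}}$, whose integral is at least $c\omega$ by the coarea formula. For each $\tau>0$, splitting at $\sigma=\tau$ bounds the integral of the remainder by $C\tau\omega+C_\tau\beta^2$, so it is $o(\omega)$. Hence $c\omega\leq C(\cY+\sqrt{\omega\cY})$ for small $\epsilon$, which proves (iv).
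\end{proof}

\begin{remark}\label{rem:explicit}
The rates in (i)--(iii) are attained by explicit droplets of Barenblatt type; compare \cite{MMS}. Let $s>-1$, $\gamma=1+\kappa$, $\mu_L=\mu$, $\lambda_L=0$, and
\[
\rho=l^{-n}\big(1-|x|^2/l^2\big)_+^{1/\kappa},\qquad V=\frac{\dot l}{l}\,x,\qquad 0<l(t)<\frac12 .
\]
On the support, $v=-c_lx$ with $c_l=\frac{2(1+\kappa)}\kappa l^{-n\kappa-2}$. By \eqref{bohm}, this is a weak solution of \eqref{scaled}, with energy equality, if
\[
\epsilon^2\ddot l+(1+2\beta c_l)\dot l=\big(c_l+(1+n\kappa)c_l^2\big)l .
\]
For $\epsilon=\beta=0$ it is a strong solution of \eqref{gf} with $\dot l>0>\ddot l$. It satisfies the conditions in (ii) and (iii), and the one in (i) if $u_*=x$ on the support.
\end{remark}

\appendix
\section{Strong solutions with a contact line}

We show that Definition \ref{def:strong} contains droplets of any smooth shape. For the thin film equation, classical solutions with zero contact angle are studied in \cite{GKO,John,Seis}. We use a change of variables of von Mises type, as in \cite{John,Seis}. The operator $L$ and the weighted spaces below are those of the physical vacuum problem \cite{IT}.

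\begin{proposition}\label{prop:exist}
Let $s>-1$, and suppose that $\theta=(\gamma-1)/\kappa$ is a positive integer or exceeds a constant depending on $n$ and $s$. Let $r\in C^\infty(\T)$, with $\Omega=\{r>0\}\neq\emptyset$ and $\nabla r\neq0$ on $\{r=0\}$. Then, for some $T>0$, there is a strong solution of \eqref{gf} with $\sigma(0)=\kappa r$.
\end{proposition}

The values $\theta=1$ and $\theta=2$ correspond to $\gamma=(s+3)/2$ and $\gamma=s+2$.

\begin{proof}
For $P=\sigma/\kappa$, equation \eqref{gf} reads in $\{P>0\}$
\begin{equation}\label{Peq}
\partial_tP=-L_P\Phi,\qquad L_P=-\kappa P\Delta-\nabla P\cdot\nabla,\qquad\Phi=c_0P^\theta-\frac12|\nabla P|^2-\kappa P\Delta P,
\end{equation}
with a constant $c_0>0$. Let $\alpha=1/\kappa$ and
\[
X_0=L^2(\Omega;r^{\alpha-1}dx),\qquad X_{j+1}=\{z:\ z,\nabla z,r\nabla^2z\in X_j\}.
\]
Equivalently, $z\in X_j$ if $r^{(i-j)_+}\nabla^iz\in X_0$ for $0\leq i\leq2j$. Let $\cD$ be the class of linear combinations of $1$, $\partial_i$ and $r\partial_i\partial_{i'}$ with coefficients in $C^\infty(\bar\Omega)$. These operators map $X_{j+1}$ to $X_j$. The class $\cD$ is stable under commutation with smooth vector fields tangent to $\partial\Omega$, and both $\cD$ and $X_j$ are invariant under the flows of such fields. Let $L$ be the nonnegative self-adjoint realization of $L_r$ in $X_0$ defined by the form $\kappa\int_\Omega r^\alpha|\nabla z|^2$ on its maximal domain.

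\emph{Step 1: $D(L)=X_1$.} An integration by parts gives $X_1\subset D(L)$. Conversely, let $z\in D(L)$. Let $\Xi_\tau$ be the flow of $\nabla r$, which maps $\bar\Omega$ into $\Omega$ for $\tau>0$, and set
\[
z_\tau=z\circ\Xi_\tau,\qquad J_\tau=\frac1\tau\int_\Omega\big(r^\alpha-(r\circ\Xi_{-\tau})_+^\alpha\big)|\nabla z|^2 .
\]
Integrating along the flow and changing variables, we obtain for $0<\tau\leq1$
\[
\|z_\tau-z\|_{X_0}^2\leq C\tau^2J_\tau,\qquad\int_\Omega r^\alpha\big(|\nabla z|^2-|\nabla z_\tau|^2\big)\geq\tau J_\tau-C\tau\int_\Omega r^\alpha|\nabla z|^2 .
\]
By convexity, the left side of the second inequality is at most $\frac2\kappa(Lz,z-z_\tau)_{X_0}$. Hence $J_\tau$ is bounded, and Fatou's lemma gives $|\nabla r|\nabla z\in X_0$. It follows that $\nabla z$ and $r\Delta z$ belong to $X_0$. Interior estimates on the balls $B(x,cr(x))$ then give $r\nabla^2z\in X_0$.

\emph{Step 2: $D(L^j)=X_j$ for all $j$.} Assume this up to some $j\geq1$. It suffices to show that $z,Lz\in X_j$ implies $z\in X_{j+1}$. If $Y$ is a tangent field, $\zeta\in X_j$ and $YL\zeta\in X_{j-1}$, then $Y\zeta\in X_j$. Indeed, the difference quotients of $\zeta$ along the flow of $Y$ are then bounded in $D(L^j)$. Taking $\zeta=z$ gives $Yz\in X_j$. Next, for $Y'=r\partial_i$ we have $Y'Y\in\cD$ and
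\[
Y'LYz=Y'YLz+[L,Y]Y'z+[Y',[L,Y]]z\in X_{j-1}.
\]
Hence $r\nabla Yz\in X_j$ for every tangent $Y$.

Near $\partial\Omega$ use normal coordinates $(x',d)$, with $d$ the distance to $\partial\Omega$. By the above and $Lz\in X_j$, the function $F=d\,\partial_d^2z+\alpha\partial_dz$ belongs locally to $X_j$. Since $d^{-\alpha}\notin X_0$,
\[
\partial_dz(x',d)=\int_0^1\tau^{\alpha-1}F(x',\tau d)\,d\tau .
\]
Minkowski's inequality and $\int_0^1\tau^{\alpha/2-1}d\tau<\infty$ give $d^{(i-j)_+}\partial_d^{i+1}z\in X_0$ for $i\leq2j$. The mixed derivatives are controlled by $Yz\in X_j$. Thus $\nabla z\in X_j$, then $d\,\partial_d^2z\in X_j$, and so $z\in X_{j+1}$.

\emph{Step 3: products.} By the Hardy and Sobolev inequalities, $X_{j_0}\subset C(\bar\Omega)$ for some $j_0=j_0(n,s)$. Hence $r^{(i+j_0-j)_+}\nabla^iz$ is bounded for $z\in X_j$ and $i\leq2(j-j_0)$. If $j\geq2j_0$, $i_1\leq i_2$ and $i_1+i_2\leq2j$, then $i_1\leq2(j-j_0)$ and
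\[
(i_1+j_0-j)_++(i_2-j)_+\leq(i_1+i_2-j)_+ .
\]
By Leibniz's rule, $X_j$ is a Banach algebra for $j\geq2j_0$. Fix $j=2j_0+6$, so that $X_j\subset C^6(\bar\Omega)$. If $\theta$ is an integer or $\theta\geq2j+3$, then $r^\theta\in C^{2j+3}(\bar\Omega)$.

\emph{Step 4: the nonlinear problem.} We look for $P$ in the form
\[
P\circ\Gamma=r(1+z),\qquad\Gamma(t,x)=x-z(t,x)\nabla r(x),\qquad z(0)=0 .
\]
Then \eqref{Peq} becomes
\[
\partial_tz=\mathcal F(z):=-\frac{(L_P\Phi)\circ\Gamma}{r+\nabla r\cdot(\nabla P\circ\Gamma)}\quad\text{in }\Omega .
\]
The pull-backs of $\nabla$ and $P\Delta$ by $\Gamma$ are combinations of $\partial_i$ and $r\partial_i\partial_{i'}$, with coefficients which are analytic functions of $z,\nabla z,r\nabla^2z$. By Step 3, $z\mapsto\Phi\circ\Gamma$ is analytic from a neighbourhood of $0$ in $X_{j+2}$ to $X_{j+1}$, and $\mathcal F$ is analytic with values in $X_j$.

At $z=0$, the first variation of $P$ is $\varrho z$, where $\varrho=r+|\nabla r|^2>0$ on $\bar\Omega$. That of $\Phi$ is $(L+c_0\theta r^{\theta-1}-\kappa\Delta r)(\varrho z)$. Therefore
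\[
\mathcal F'(0)z=-\varrho^{-1}L^2(\varrho z)+\mathcal Bz,\qquad\mathcal B:X_{j+1}\to X_j\text{ bounded}.
\]
By Step 2 and the spectral theorem, $-L^2$ generates an analytic semigroup in $X_j$ with dense domain $X_{j+2}$, and $\mathcal B$ has relative bound zero. So $\mathcal F'(0)$ is also such a generator. Under these conditions \cite[Theorem 8.1.1]{Lun} provides a solution $z\in C([0,T];X_{j+2})\cap C^1([0,T];X_j)$ for some $T>0$.

In particular $z\in C^1([0,T];C^6(\bar\Omega))$ and $\Phi\circ\Gamma\in C^1([0,T];C^4(\bar\Omega))$. Extend both functions to $\T$ by a linear extension operator. For small $T$, $\Gamma(t,\cdot)$ is a diffeomorphism of $\T$. Composing with its inverse defines $\sigma=\kappa P$ and $\bar\Phi$, and these satisfy Definition \ref{def:strong}.
\end{proof}

\begin{remark}
Let $\Omega$ be an ellipsoid, with $r=1-x\cdot Bx$ in $\Omega$. By \eqref{Peq}, on $\partial\Omega$ we have $DU(0)=4B^2+c_1B+c_2\nabla r\otimes\nabla r$ with constants $c_1>0$ and $c_2$. Hence the shear condition of Theorem \ref{thm:sharp}(iv) holds for these droplets unless $\Omega$ is a ball.
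\end{remark}

\end{document}
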